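\documentclass{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\e}{\epsilon}
\newcommand{\s}{\sigma}

\begin{document}
\title{Integer Fields and Quenched Complexity of the Bimodal Bethe Lattice Spin-Glass at Low Temperature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the cavity equations of the Bethe lattice spin-glass with $J_{ij}=\pm1$ and connectivity $k+1$. Parisi and Rizzo found by population dynamics that the fields of the SUSY-breaking theory concentrate on the integers as $T\to0$. We prove that, on every graph and in every solution, the mean distance of the fields from the integers is at most $kT\chi$, where $\chi$ is the spin-glass susceptibility. For large $k$ we prove, with no ansatz, that the quenched complexity is $0.1992\ldots-c/\sqrt k+O(\ln^2k/k)$, with $c\simeq1.012$ for even $k$ and $c\simeq1.518$ for odd $k$, and that solutions with integer fields attain this value. We also answer their question on the correspondence between strong and full belief-propagation solutions.
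\end{abstract}

\maketitle

The metastable states of a diluted spin-glass are identified with the solutions of its cavity equations \cite{MP}. In the Sherrington-Kirkpatrick (SK) model they are counted by the Bray-Moore theory, whose complexity tends to $0.1992$ at zero temperature \cite{BM}. That theory breaks a supersymmetry (SUSY) and describes states with an isolated soft mode \cite{ABM}; see \cite{TAP} for recent work. Rizzo extended it to the Bethe lattice \cite{R}, and Parisi and Rizzo \cite{PR} took the limit $T\to0$. For bimodal couplings they observed numerically that the fields concentrate on the integers. They did not evaluate the complexity, and they asked whether the integer parts of the fields determine exactly one solution.

More is known about configurations that are stable against single spin flips, possibly with a gap. They have been counted in the annealed approximation and by the cavity method \cite{Dean,Beh,MW}. Their existence has been established by second moment computations, whose final optimization is checked by computer \cite{GL,DGZ,MSS}. On sparse graphs, the gap in \cite{DGZ} may fail on a small but finite fraction of the sites. Such configurations need not correspond to solutions of the cavity equations \cite{BiMo}. The solutions themselves are known to be finite in number, with an algebraic upper bound \cite{W}, but we know of no earlier proof that a typical sample has exponentially many.

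Here we obtain three results, all rigorous. The first turns the concentration on the integers into an inequality valid for every sample, solution and connectivity. The second gives the quenched complexity at large finite $k$, including its leading correction, and shows that solutions with integer fields attain it. The third answers the question of \cite{PR} and derives the sign rule for the soft mode that was assumed there.

{\it The Cavity Equations at Finite Temperature} - Let $d=k+1$, and let $h_{ij}$ be the field on site $i$ in the absence of its neighbor $j$. The equations are
\begin{equation}
h_{ij}=\sum_{l\in\partial i\setminus j}u_{li},\qquad u_{li}=u(J_{li},h_{li}),\qquad u(J,h)=T\,{\rm arctanh}(\tanh\beta J\tanh\beta h).
\label{bp}
\end{equation}
We say that the directed bonds $li$ in this sum {\it feed} $ij$. A {\it chain} is a sequence of directed bonds, each feeding the next. The total fields are $H_i=\sum_lu_{li}$ and the magnetizations are $m_i=\tanh\beta H_i$. The SUSY-breaking fields solve the linearized equations $z_{ij}=\sum_{l\ne j}u'_{li}z_{li}$, where $u'=\partial u/\partial h$. The function $u$ is odd in each argument, and for $J,h\ge0$
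\begin{equation}
u=\min(h,J)-\frac T2\ln\frac{1+e^{-2\beta|h-J|}}{1+e^{-2\beta(h+J)}},\qquad
u'=\frac{\tanh\beta(J+h)+\tanh\beta(J-h)}2 .
\label{u}
\end{equation}
For a directed bond $e$, define $\chi_0(e)=1$ and
\[
\chi_L(e)=\sum_{e_L\to\dots\to e_1\to e}\ \prod_{a=1}^L(u'_{e_a})^2,\qquad \chi(e)=\sum_{L\ge0}\chi_L(e),
\]
where the first sum runs over chains. On a tree, $\chi(e)$ is the mean square response of $h_e$ to independent random fields. Its average $\chi$ is the spin-glass susceptibility inside a state, and $\chi<\infty$ is the usual condition of replicon stability.

{\it The Zero-Temperature Limit} - {\it Concentration on the Integers} - Let $\|x\|$ be the distance of $x$ from the nearest integer.

{\bf Result I.} {\it Take any graph of connectivity at most $k+1$, with integer couplings and possibly integer external fields. For every $T>0$, every solution, every directed bond $e$ and every $L$,}
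\begin{equation}
\|h_e\|\le kT\sum_{n<L}\chi_n(e)+\tfrac12\chi_L(e),\qquad\text{\it and hence}\qquad \|h_e\|\le kT\chi(e).
\label{I}
\end{equation}

To prove this we show that
\begin{equation}
\|u(J,h)\|\le (u')^2\|h\|+T .
\label{step}
\end{equation}
We may take $J,h\ge0$. By (\ref{u}), $u$ is within $T/2$ of $\min(h,J)$, which settles the case $h\ge J$. For $h<J$ put $x=\beta(J-h)$. Then $\|h\|\le Tx$ and $u'\ge\tanh x$, so
\[
[1-(u')^2]\,\|h\|\le \frac{Tx}{\cosh^2x}\le\frac{Tx}{1+x^2}\le\frac T2 ,
\]
and (\ref{step}) follows. Eq. (\ref{bp}) now gives $\|h_e\|\le kT+\sum_{f\to e}(u'_f)^2\|h_f\|$. Iterating $L$ times and using $\|h\|\le1/2$ we obtain (\ref{I}).

Since (\ref{I}) holds bond by bond, it can be averaged with any weight on samples and states: quenched or annealed, at any free energy, and with any pattern of replica symmetry breaking. The fields concentrate on the integers whenever $\chi=o(1/T)$, and the corrections are $O(T)$ whenever $\chi$ stays bounded. Conversely, a distribution that stays away from the integers, as reported in \cite{PR} for the unbroken theory, describes states whose susceptibility is infinite or diverges at least as $1/T$. This makes quantitative the link between non-integer fields and instability that is familiar from the replica-symmetric solution \cite{MP,CKR}.

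Some condition on the growth of $\chi$ is needed. An even ring with $J=1$ and external fields $(-1)^i$ has the solution $h_{i,i\pm1}=(-1)^ih$ with $h=1-u(1,h)$. Here $\chi$ is finite at each $T>0$, but $h\to1/2$.

{\it The Complexity for Even and Odd Values of $k$} - From now on $J_{ij}=\pm1$ and there is no external field. In this part the graph is a uniformly random $d$-regular graph on $N$ sites and the couplings are independent fair signs. A property is {\it typical} if its probability tends to one as $N\to\infty$ at fixed $k$ and $T$.

We label a solution by its rounded magnetizations: $\hat m_i=\sign m_i$ if $|m_i|\ge1/2$, and $\hat m_i=0$ otherwise. Solutions with the same label count as one state. Let $\mathcal N$ be the number of states obtained from {\it all} the solutions of (\ref{bp}), stable or not. Let $\mathcal N_{\rm int}$ be the number obtained from solutions with $\|h_{ij}\|\le kTe^{-1/T}$ on all but $o(N)$ bonds.

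Let $P_\rho$ be the law of a sum $S_n$ of $n$ independent signs of mean $\rho$, and define
\begin{equation}
\omega(n,r)=\max_{|\rho|\le1}\frac{P_\rho(S_n\ge r)}{(1+\rho^2)^{n/2}},\qquad \Sigma_k=\ln[2\,\omega(k+1,3)] .
\end{equation}
Let $\Phi$ be the Gaussian distribution function, and let $\mu\simeq0.506$ solve $\mu\Phi(\mu)=\Phi'(\mu)$. Put $w_0=\ln\Phi(\mu)-\mu^2/2$, so that $\Sigma_{\rm SK}=\ln2+w_0\simeq0.1992$. Comparing the two sides of the equation for $\mu$ at $0.5$ and $0.509$ gives $1/4<\mu^2<0.26$ and $\Phi(\mu)>2/3$. Below, $C$ denotes absolute constants.

{\bf Result II.} {\it For every sufficiently large $k$ and every $0<T\le k^{-4}$, typically}
\begin{equation}
\Sigma_k-o(1)\le\frac{\ln\mathcal N_{\rm int}}N\le\frac{\ln\mathcal N}N\le\Sigma_k+C\,\frac{\ln^2k}k .
\label{II}
\end{equation}
{\it Moreover}
\begin{equation}
\Sigma_k=\Sigma_{\rm SK}-\frac{(r_k-1)\mu}{\sqrt k}+O(1/k),\qquad
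r_k=\begin{cases}3&k\ \text{\it even},\\ 4&k\ \text{\it odd}.\end{cases}
\label{exp}
\end{equation}

For the lower bound we count configurations with a gap equal to $3$ and build an exact solution around each of them. For the upper bound we show that essentially no other states exist.

{\it The First Moment} - We generate the graph by pairing $Nd$ half-bonds at random. The result is simple with probability bounded away from zero, so typical properties carry over \cite{Wor}. Given a configuration $\s$, put $\eta_{ij}=J_{ij}\s_i\s_j$ and $s_i=\sum_j\eta_{ij}$. A bond is {\it satisfied} if $\eta=1$ and {\it violated} otherwise. Let $X$ be the number of configurations with $s_i\ge3$ for all $i$. By parity this is the same as $s_i\ge r_k$.

Fix $\s$ and prescribe $\eta$ on each of $M$ half-bonds, with even numbers $M_\pm=M\pi(\pm1)$ of the two signs. Up to powers of $N$, the prescription is realized with probability
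\begin{equation}
2^{-M/2}\,\frac{(M_+-1)!!\,(M_--1)!!}{(M-1)!!}\asymp\prod_{\text{half-bonds}}\sqrt{\pi(\eta)/2}.
\label{pair}
\end{equation}
The true frequencies maximize the product among all distributions $\pi$. Every distribution can be written as $\sqrt{\pi/2}=(1+\rho\eta)/(2\sqrt{1+\rho^2})$. Summing over the prescriptions gives $\overline X\asymp e^{N\Sigma_k}$, where the bar is the sample average. For arbitrary connectivities $d_i$ and thresholds $r_i$ it gives
\begin{equation}
{\rm Prob}(s_i\ge r_i\ \forall i)\le N^{O(1)}\prod_i\omega(d_i,r_i).
\label{first}
\end{equation}

For integer $r\ge-7$ and large $n$ we claim that
\begin{equation}
\ln\omega(n,r)\le w_0-\mu(r-1)/\sqrt n+C/n,
\label{om}
\end{equation}
with equality up to $O(1/n)$ if $r$ is bounded and has the parity of $n$. Raising $r$ by one if necessary, we may assume this parity. For $r\le3\sqrt n$, $\omega$ is bounded away from zero, so the maximum is at $\rho=x/\sqrt n$ with $x$ bounded. The normal approximation with continuity correction then has error $O(|\rho|/\sqrt n+1/n)=O(1/n)$ \cite{Usp}. Therefore
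\[
\ln\omega=w\Big(\frac{r-1}{\sqrt n}\Big)+O(1/n),\qquad w(y)=\max_x\,[\ln\Phi(x-y)-x^2/2].
\]
The function $w$ is concave, with $w(0)=w_0$ and $w'(0)=-\mu$, which gives the claim. For $r>3\sqrt n$ the Schwarz inequality gives $\omega^2\le P_0(S_n\ge r)\le e^{-r^2/2n}$, which is stronger than (\ref{om}). Eq. (\ref{exp}) follows.

{\it The Second Moment} - We prove that $\overline{X^2}\le N^{O(1)}\overline X^2$ for large $k$. Take a pair $\s,\s'$ with overlap $q$. The variable $\tau_i=\s_i\s'_i$ equals $\pm1$ on fractions $a_\pm=(1\pm q)/2$ of the sites. The entropy of $\tau$ is $\ln2-I(q)$, with $I(q)=\sum_\pm a_\pm\ln(2a_\pm)$. For $|q|>0.92$ this entropy is below $0.17<\Sigma_k$, so such pairs contribute at most $\overline X^2$. We assume $|q|\le0.92$.

Label a half-bond by the values $\tau,\tau'$ at its near and far ends and by its sign $\eta$ in $\s$. Its sign in $\s'$ is $\eta'=\tau\tau'\eta$. The right side of (\ref{pair}) is again the probability of a labeling, now with frequencies $\pi(\tau,\tau',\eta)$ symmetric in $\tau,\tau'$. Let $\langle\cdot\rangle$ be the average with weight $a_\tau a_{\tau'}/2$, and write
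\[
\pi=\frac{a_\tau a_{\tau'}}2\,\frac{(1+\xi)^2}{1+\langle\xi^2\rangle},\qquad
\xi=\frac{\nu_{\tau\tau'}+x_{\tau\tau'}\eta}{\sqrt d}\ge-1,\qquad\langle\xi\rangle=0 .
\]
By symmetry, $\sqrt{a_\tau a_{\tau'}}$ can be replaced by $a_{\tau'}$ in the product over half-bonds. We sum over the labels site by site, and apply Jensen's inequality to the normalizations of the two kinds of sites. The contribution to $\overline{X^2}$ is at most $N^{O(1)}4^Ne^{N\max F_d}$, where
\begin{equation}
F_d(q,\nu,x)=-I(q)-\frac d2\ln(1+\langle\xi^2\rangle)+\sum_\tau a_\tau\ln Q_\tau .
\end{equation}
Here $Q_\tau$ is the probability that $\sum\eta\ge3$ and $\sum\eta'\ge3$, for $d$ independent labels $(\tau',\eta)$ with weights proportional to $a_{\tau'}(1+\xi)$.

Let $\rho$ be the maximizer in $\omega(d,3)$, so that $\rho\sqrt d\to\mu$. At the {\it product point} $q=0$, $1+\xi=(1+\rho\eta)(1+\rho\eta')$, we have $F_d=2\ln\omega(d,3)$. We must show that this is the maximum.

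The product point is exactly stationary. Indeed $F_d$ is invariant under $\tau\to-\tau$, so it suffices to vary the function $1+\xi$ of $(\eta,\eta')$ at $q=0$. Stationarity then means that this function is proportional to the probability of the two constraints given the first label. That equation is the product of two copies of the stationarity equation for $\rho$.

The second term of $F_d$ confines the maximum to bounded $\nu$ and $x$. There $F_d$ converges uniformly to a limit $F_\infty$, by the central limit theorem. Near $q=0$ the derivatives converge too. To see this, write the law of one pair $(\eta,\eta')$ as $\frac14[1+\tilde q\eta\eta'+(\alpha\eta+\alpha'\eta')/\sqrt d]$, where $\tilde q,\alpha,\alpha'$ are smooth in the parameters and in $d^{-1/2}$. If $f$ is the indicator of $\sum\eta\ge3$, then in the basis $(1,\eta)$
\[
Q_\tau=(f,\mathsf K^{\otimes d}f),\qquad
\mathsf K=\begin{pmatrix}1&\alpha'/\sqrt d\\ \alpha/\sqrt d&\tilde q\end{pmatrix},\qquad (f,f)\le1 .
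\]
For complex $|\tilde q|\le1/2$ and bounded complex $\alpha,\alpha'$, the norm of $\mathsf K$ is $1+O(1/d)$. The polynomials $Q_\tau$ are thus uniformly bounded, and Vitali's theorem applies.

It is therefore enough to show that $F_\infty$ has a unique, non-degenerate maximum at the limit of the product point. For large $d$, $F_d$ is then strictly concave in a fixed neighborhood that contains both its maximum and the product point, so the two coincide.

In the limit, $Q_\tau={\rm Prob}(Y_1\ge|Y_2|)$ for independent Gaussians with variances $a_\tau,a_{-\tau}$ and means $v_\tau=a_\tau x_{\tau\tau}$ and $a_{-\tau}x_{+-}$. Centering $Y_2$ can only increase this probability. Hence
\begin{equation}
F_\infty\le-I(q)+\sum_\tau G(\tau q,v_\tau)-a_+a_-x_{+-}^2-\tfrac12\langle\nu^2\rangle,\qquad
G(q,v)=\frac{1+q}2\ln\Psi(q,v)-\frac{v^2}2 ,
\label{Finf}
\end{equation}
where $\Psi(q,v)$ is the probability that two standard Gaussians with correlation $q$ are both below $v$. By Pr\'ekopa's theorem $\ln\Psi$ is concave in $v$. Writing $\partial_vG(q,\mu)=\mu\Gamma(q)$, we get
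\begin{equation}
G(q,v)\le G(q,\mu)+\tfrac12\mu^2\Gamma(q)^2-\tfrac12[v-\mu-\mu\Gamma(q)]^2 .
\label{G}
\end{equation}
The standard formulas for the derivatives of $\Psi$ give
\[
R(q)\equiv\frac{\Psi(q,\mu)}{\Phi(\mu)^2}=1+\mu^2\int_0^q\frac{e^{\mu^2s/(1+s)}}{\sqrt{1-s^2}}\,ds,\qquad
1+\Gamma=\frac{(1+q)U}{R},\qquad U=\frac{\Phi(\mu\vartheta)}{\Phi(\mu)},
\]
with $\vartheta=\sqrt{(1-q)/(1+q)}$.

We first bound $\Gamma$. The Hermite expansion gives $|R-1|\le|q|[1-\Phi(\mu)]/\Phi(\mu)\le|q|/2$. Also $1-q\le\vartheta\le1/(1+q)$, and $U$ is concave in $\vartheta\ge0$ with slope $\mu^2$ at $\vartheta=1$. Hence $(1+q)U\le1+(1-\mu^2)q$. For $q\ge0$ we have in addition $U\ge(1+\vartheta)/2\ge1-q/2$ and $R\ge1+\mu^2q$, so $|\Gamma|\le q/2$. For $q\le0$ we have $U\ge1\ge R$, so $-|q|\le\Gamma\le0$. Thus
\begin{equation}
\Gamma(q)^2+\Gamma(-q)^2\le\tfrac54q^2 .
\label{Gam}
\end{equation}
Next, for $0\le s\le q$ we have $e^{\mu^2s/(1+s)}\le1+\mu^2s$ and $(1-q)e^{-\mu^2s/(1-s)}\ge1-q-\mu^2s$. Together with $\ln R\le R-1$ this gives
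\begin{equation}
G(q,\mu)+G(-q,\mu)-2w_0\le\frac{\mu^2}2\int_0^q\frac{2q+3\mu^2s}{\sqrt{1-s^2}}\,ds .
\label{val}
\end{equation}
Combining (\ref{Finf})--(\ref{val}) and setting $b=0.26>\mu^2$, we find
\begin{align}
2w_0-F_\infty&\ge\Delta(q)+\tfrac12\sum_\tau[v_\tau-\mu-\mu\Gamma(\tau q)]^2+a_+a_-x_{+-}^2+\tfrac12\langle\nu^2\rangle,\label{quad}\\
\Delta(q)&=I(q)-\tfrac58bq^2-bq\arcsin q-\tfrac32b^2\big(1-\sqrt{1-q^2}\big).\nonumber
\end{align}
The coefficient of $q^2$ in $\Delta$ is $0.0268$. For $n\ge2$ the coefficient of $q^{2n}$ is
\[
\frac{1-b\,c_{n-1}(2.78\,n-0.39)}{2n(2n-1)},\qquad c_n=4^{-n}\binom{2n}n .
\]
The numerator decreases with $n$, because $c_n/c_{n-1}=(2n-1)/2n\ge n/(n+1)$. The partial sums of the coefficients therefore first rise and then fall to
\[
\Delta(1)=\ln2-0.1625-0.13\pi-0.1014>0.02 .
\]
All of them exceed $0.02$, and summation by parts gives $\Delta(q)\ge0.02\,q^2$. By (\ref{quad}) the maximum of $F_\infty$ is unique and non-degenerate, as required.

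{\it Construction of the Solutions} - By the Paley-Zygmund inequality, $X\ge\overline X/2$ with probability at least $N^{-O(1)}$. We amplify this with a concentration and closure argument borrowed from random graph theory \cite{FL}. Consider the least number of signed bonds that must be replaced to reach a sample with $X\ge\overline X/2$. It changes by at most two when two bonds are switched or a sign is reversed. By Azuma's inequality it has Gaussian tails on the scale $\sqrt N$ \cite{Wor}, so it is typically $o(N)$. A typical sample thus has a set $D_0$ of $o(N)$ sites, and at least $\overline X/2$ configurations with $s_i\ge3$ outside $D_0$.

We must show that these defects do not start an avalanche. Given a set $D$, assign class $0$ to the directed bonds starting in $D$. Any other directed bond has class one more than the smallest class feeding it, with a maximum of $3$. Start from $D=D_0$. If a site outside $D$ is entered by two bonds of class at most $2$, add it to $D$, together with the sites of the two chains that join it to $D$. Each step adds at most five sites, and at least one more bond than sites. After $2|D_0|$ steps we would have $n\le11|D_0|$ sites spanning at least $12n/11$ bonds. A typical regular graph has no such set with $n=o(N)$, by the usual union bound. So the process stops with $|D|=o(N)$, and each site outside $D$ is entered by at most one bond of class below $3$.

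Fix one of the configurations $\s$. Consider the box of fields with $|h_{ij}|\le k$ that satisfy the lower bounds in the following table. By (\ref{u}), in this box $\s_ju_{ij}\ge\eta_{ij}-\ell_c$ on bonds of class $c$.
\[
\begin{array}{c|cccc}
\text{class }c&0&1&2&3\\ \hline
\text{lower bound on }\s_ih_{ij}&\ \text{none}\ &\ -1/8\ &\ 3/4\ &\ 3/2\\
\ell_c&2&9/8&3/8&\ Te^{-\beta}/2
\end{array}
\]
At our temperatures $k\ell_3\le1/8$. On a bond of class $c\ge1$, the right side of (\ref{bp}) multiplied by $\s_i$ is at least
\[
s_i-\eta_{ij}-\ell_{c-1}-k\ell_3\ge2-\ell_{c-1}-1/8 ,
\]
which is the tabulated bound. The box is mapped into itself, and Brouwer's theorem gives an exact solution in it.

All but $o(N)$ sites are farther than three steps from $D$. These sites receive only messages within $\ell_3$ of $\pm1$, so they have $\|h_{ij}\|\le k\ell_3$ and $\hat m_i=\s_i$. At most $2^{o(N)}$ configurations can give the same state. This proves the first inequality in (\ref{II}).

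{\it The Upper Bound} - We use two properties of a typical sample.

(P1) Every set of $\gamma N$ sites has at least $d\gamma(1-\gamma)N/2$ outgoing bonds. This holds because the second adjacency eigenvalue is at most $2\sqrt k+o(1)<d/2$ \cite{Fri}.

(P2) For every $\s$, every set of $\alpha N$ sites with $\alpha\ge C\ln d/d$ contains at least $\alpha^2dN/40$ satisfied bonds, and at least as many violated ones. Indeed, pair $\alpha dN/4$ of its half-bonds one at a time. Each forms an internal bond of the required sign with probability at least $\alpha/5$. By the Chernoff bound the failure probability is at most $e^{-\alpha^2dN/160}$, against $(2e/\alpha)^{\alpha N}$ choices of the set and its spins.

Take any solution. Put $\s_i=\sign H_i$ (with $\s_i=1$ if $H_i=0$), $f_i=(1-|m_i|)/2$, $t=e^{-2\beta}$ and $y_{li}=e^{-2\beta\s_iu_{li}}$. The two-spin measure proportional to $\exp\beta(J_{li}S_lS_i+h_{li}S_l+h_{il}S_i)$ has magnetizations $m_l$ and $m_i$. Let $p_{li}$ be the probability in this measure that $J_{li}S_lS_i=-1$, given $S_i=\s_i$. Then
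\begin{equation}
y_{li}=t(1-p_{li})+\frac{p_{li}}t,\qquad \prod_ly_{li}=\frac{f_i}{1-f_i}\le1,\qquad
p_{li}\ge\begin{cases}f_l-f_i&\text{always},\\ 1-f_l-f_i&\text{if }\eta_{li}=-1.\end{cases}
\label{y}
\end{equation}
Among the values $\lambda=2^{-j}/d$ with $3\le j\le d^3+2$, choose one for which at most $N/d^3$ sites lie in the window $\lambda\le f_i<2\lambda$. Let $Z$ be the set of sites with $f_i\ge2\lambda$, and write $|Z|=\gamma N$. Call $i$ {\it regular} if $f_i<\lambda$ and no neighbor of $i$ is in the window. At most $2N/d^2$ sites outside $Z$ are not regular. Let $n_i$ be the number of neighbors of $i$ in $Z$, and put $s_i^o=\sum_{l\notin Z}\eta_{li}$.

At a regular site, (\ref{y}) gives $1\ge\lambda^d\,t^{\,s^o_i-n_i}$. Since $T\le k^{-4}$ implies $t<\lambda^d$, we get
\begin{equation}
s_i^o\ge n_i .
\label{so}
\end{equation}

Let $B$ be the set of regular sites with $n_i\le7$ and $s_i\le2$. We claim that $B$ is small. Suppose that its satisfied bonds contain a subgraph of minimum connectivity at least $A+1$, with $A=2\cdot3^8$. Let $v=y_{ij}/t\ge1$ be minimal over the directed bonds of this subgraph, and put $Y=\prod_{l\ne j}y_{li}$. By (\ref{y}),
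\[
Y\ge3^{-7}(1-2\lambda)^d\,t^{s_i-1}v^A\ge3^{-8}\,t\,v^A,\qquad tY\le y_{ji}Y\le2\lambda .
\]
On a satisfied bond $y_{ij}=(t+Y)/(1+tY)$, so
\[
(1+2\lambda)v\ge1+3^{-8}v^A\ge1+3^{-8}+2(v-1).
\]
This is impossible for large $d$. Hence $B$ contains at most $A|B|$ satisfied bonds, and (P2) gives $|B|\le CN\ln d/d$.

Let $\mathcal E$ consist of $B$ and of the non-regular sites outside $Z$. Every site outside $Z\cup\mathcal E$ satisfies $s_i^o\ge r_i$, where
\[
r_i=r_k-\sum_{l\in Z}\eta_{li}\quad\text{if }n_i\le7,\qquad\qquad r_i=n_i\ge r_k+n_i/2\quad\text{if }n_i\ge8 .
\]
By (P1), the sum of $n_i$ over the sites of the second kind is at least $N[d\gamma(1-\gamma)/2-8]$.

We bound the probability of these conditions for fixed $\s$, $Z$ and $\mathcal E$. Given the bonds touching $Z$, the rest of the graph is a random pairing with connectivities $d-n_i$, and (\ref{first}) applies. A constrained site contributes zero if $n_i>d/2$. Otherwise, by (\ref{om}), it contributes at most $\exp[w_0-\mu(r_i-1)/\sqrt d+C/d]$. Averaging over the signs of the bonds to $Z$ costs at most $\cosh^{7N}(\mu/\sqrt d)=e^{O(N/d)}$.

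Now sum over $\s$, $Z$, $\mathcal E$ and the subset of $Z$ on which $\hat m_i=0$. The mean number of states with given $\gamma$, on samples obeying (P1) and (P2), has exponent at most
\begin{equation}
\Sigma_k+C\frac{\ln^2d}d+\gamma\Big(3+\ln\frac1\gamma\Big)-\frac\mu{2\sqrt d}\max\Big\{0,\ \frac d2\gamma(1-\gamma)-8\Big\}.
\end{equation}
For $\gamma\le64/d$ the third term is $O(\ln d/d)$. For $64/d\le\gamma\le1-d^{-1/4}$ the last term is below $-\mu\gamma d^{1/4}/8$ and outweighs the third. Markov's inequality gives the bound in (\ref{II}) for all these states.

There remain the solutions with $\gamma>1-d^{-1/4}$. For them we use
\[
0\le\sum_i|H_i|=\sum_{\rm bonds}(\s_iu_{li}+\s_lu_{il}).
\]
The bonds not contained in $Z$ contribute at most $2d^{3/4}N$. In the two-spin measure, $|m_i|+|m_l|\ge0$ implies $\s_ih_{il}+\s_lh_{li}\ge0$. So a bond inside $Z$ contributes at most $|H_i|+|H_l|\le T\ln(1/\lambda)=O(1/d)$. By (\ref{y}), a violated bond with $\hat m\ne0$ at both ends contributes less than $-1$. There are thus at most $3d^{3/4}N$ such bonds. By (P2), $\hat m_i\neq0$ only on a fraction $O(d^{-1/8})$ of the sites. For large $d$ there are far fewer than $e^{N\Sigma_k}$ such labels. This completes the proof of Result II.

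{\it Strong and Full Solutions} - We now work on any finite graph with $J_{ij}=\pm1$. Writing $h_{ij}=\kappa_{ij}+T\e_{ij}$ with integer $\kappa$, the limit of (\ref{bp}) is \cite{PR}
\begin{equation}
\kappa_{ij}=\sum_{l\ne j}J_{li}\sign\kappa_{li},\qquad \e_{ij}=\sum_{l\ne j}J_{li}\,g(\kappa_{li},\e_{li}),
\label{zero}
\end{equation}
with $\sign0=0$. Here $g(0,\e)=\e$, $g(\pm1,\e)=\mp\frac12\ln(1+e^{\mp2\e})$, and $g=0$ for $|\kappa|\ge2$. A solution of the first equation is a strong belief-propagation solution (SBPS), and a solution of both is a full one (FBPS). We call $ij$ {\it open} if $|\kappa_{ij}|\le1$. Parisi and Rizzo showed that a SBPS has exactly one FBPS when the open bonds do not percolate, which on a finite graph means that they form no closed chain. They left the other case undecided.

Put $K_i=\sum_lJ_{li}\sign\kappa_{li}$ and $E_i=\sum_lJ_{li}g(\kappa_{li},\e_{li})$. A site is a {\it spin-fou} if $K_i=0$. Otherwise it is {\it frozen}, with $\s_i=\sign K_i$. Since $K_i=\kappa_{ij}+J_{ij}\sign\kappa_{ji}$, an open bond $ij$ has one of the following forms up to a global sign, where $n\ge1$:
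\[
\begin{array}{c|ccccc}
(\kappa_{ij},\,J_{ij}\kappa_{ji})&(0,0)&(1,-n)&(0,n)&(1,0)&(1,n)\\ \hline
(K_i,\,J_{ij}K_j)&(0,0)&(0,1-n)&(1,n)&(1,1)&(2,n+1)
\end{array}
\]
Thus $|K|$ never decreases along an open bond. An open bond leaving a frozen site is satisfied and has $\s_i\kappa_{ij}\ge0$.

It follows that the $\e$'s leaving the spins-fous obey a closed system. If that system has no solution there is no FBPS. Otherwise fix one solution, with magnetizations $m_l=\tanh E_l$. On bonds between frozen sites put $W_{ij}=e^{-2\s_i\e_{ij}}$. Eq. (\ref{zero}) becomes
\begin{equation}
W_{ij}=\prod_{l\ \text{fou}}\frac{1-J_{li}\s_im_l}2\ \prod_{l\ne j\ \text{frozen}}w_{li},\qquad
w_{li}=\begin{cases}W_{li}&\kappa_{li}=0,\\ 1+W_{li}&|\kappa_{li}|=1,\\ 1&|\kappa_{li}|\ge2,\end{cases}
\label{W}
\end{equation}
where $l$ runs over the neighbors of $i$. The remaining $\e$'s are explicit functions of these. Let $\mathsf M$ be the Jacobian of (\ref{W}) in the variables $\ln W$. Its entries are the limits of $|u'|$, namely $1$, $W/(1+W)$ and $0$ in the three cases. Let $\Lambda$ be its spectral radius.

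{\bf Result III.} {\it (a) Eq. (\ref{W}) has a positive solution if and only if the bonds with $\kappa=0$ between frozen sites form no closed chain and the iteration started from $W=0$ stays bounded.

(b) The limit $W^*$ of that iteration has $\Lambda\le1$, and every other solution has $\Lambda>1$.

(c) At $W^*$ the matrix of the squared entries of $\mathsf M$ has spectral radius strictly below one. If $\Lambda=1$, there is a soft mode $z\ne0$ with $z_{ij}\kappa_{ij}\ge0$ on every bond.

(d) At most $5^N$ SBPS have a FBPS. On a $d$-regular graph there are at least $[2^{d/2}/(d+1)]^N$ SBPS. Hence for $k\ge12$ and any couplings, only an exponentially small fraction of the SBPS have a FBPS.}

For (a)--(c) we use the standard arguments for monotone polynomial systems \cite{EY}. A closed chain with $\kappa=0$ between frozen sites has $|K|=1$ throughout, and $|\kappa_{ji}|=1$ on each reversed bond. Along it we would have
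\[
e^{-2\s_iE_i}=W_{ij}(1+W_{ji})>W_{ij}W_{ji}=e^{-2\s_jE_j},
\]
which is impossible. Without such chains, the iterates of $W=0$ increase and become positive after finitely many steps. They stay below every solution, and converge to a solution if they are bounded. This proves (a), and shows that $W^*$ is the smallest solution. It also shows that every closed open chain among frozen sites contains a bond with $|\kappa|=1$.

Suppose $\Lambda>1$ at $W^*$. Lower $\ln W^*$ slightly along the Perron vector of an irreducible block with spectral radius above one. The new point is mapped below itself, so it bounds the iterates of zero, a contradiction. If $W$ is another solution, then $\delta=\ln W-\ln W^*\ge0$ satisfies $\delta=\bar{\mathsf M}\delta$, where $\bar{\mathsf M}$ is the matrix of secant slopes. In the support of $\delta$, take an irreducible block that receives nothing from the rest of the support. On this block $\bar{\mathsf M}$ has spectral radius one. By convexity $\mathsf M(W)\ge\bar{\mathsf M}$ there, strictly on the bonds with $|\kappa|=1$. Hence $\Lambda>1$, which proves (b).

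Every non-zero irreducible block of $\mathsf M$ has an entry in $(0,1)$, so squaring the entries strictly lowers its spectral radius. If $\Lambda=1$, take $\s_iz_{ij}$ to be a non-negative eigenvector of $\mathsf M$ with eigenvalue one. Set $z=0$ on the bonds leaving spins-fous, and complete $z$ by its linear recursion. This proves (c).

For (d), suppose that two SBPS $\kappa,\kappa'$ both have a FBPS, and that their $K_i$ agree after truncation to $[-2,2]$. We show that they coincide. By the table, the truncated values fix $\sign\kappa_{ij}$ except on two kinds of bonds: those joining two spins-fous, and satisfied bonds joining two sites with $|K|=1$. These bonds are open in both directions, and $\kappa_{ij}+J_{ij}\kappa_{ji}=K_i$ on them. Put $\delta=\kappa-\kappa'$ on these bonds and $\delta=0$ elsewhere. Then $\delta_{ji}=-J_{ij}\delta_{ij}$ and $\sum_j\delta_{ij}=0$.

In the FBPS of $\kappa$, the quantity $\zeta_{ij}=\e_{ij}-g(\kappa_{ij},\e_{ij})$ has sign $\kappa_{ij}$ on open bonds. Also $E_i-J_{ij}E_j=\zeta_{ij}-J_{ij}\zeta_{ji}$. Therefore
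\[
0=\sum_iE_i\sum_j\delta_{ij}=\sum_{\text{directed }ij}\delta_{ij}\,\zeta_{ij}.
\]
Every term on the right is non-negative, so $\delta_{ij}=0$ wherever $\kappa_{ij}\ne0$. Exchanging the two solutions gives $\delta=0$, and so $\kappa=\kappa'$. This proves the bound $5^N$.

Finally, any $\kappa\in\{0,\pm1\}$ with $\kappa_{ji}=-J_{ij}\kappa_{ij}$ and $\sum_j\kappa_{ij}=0$ is a SBPS. Orient the bonds and give each the value $0$ or $1$. These $2^{Nd/2}$ assignments produce at most $(d+1)^N$ vectors $(\sum_j\kappa_{ij})_i$. Take a largest group of assignments with the same vector, and subtract one member from each member. The differences are distinct SBPS, which proves (d).

When there are no spins-fous, any solution of (\ref{W}) has $W\ge1$, and $W$ would increase strictly around a closed open chain. In that case the non-percolation condition of \cite{PR} is also necessary for a FBPS to exist. A soft mode therefore requires spins-fous.

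With spins-fous, all the alternatives raised in \cite{PR} occur. Take $k=2n+1$ and a ferromagnetic cubic graph. Join each of its sites to $n$ sites of a second type, and ferromagnetically to $n-1$ sites of a third type. Each added site has all its $d$ neighbors in the cubic graph, and sites of the second type have $d/2$ couplings of each sign. There is a SBPS with $K=2$, $0$ and $d$ on the three types, and its spins-fous have $m=0$. For uniform $W$, eq. (\ref{W}) on the cubic graph reads
\[
W=2^{-n}(1+W)^2 .
\]
For $n=1$ the iteration diverges and there is no FBPS. For $n=2$ it converges to $W^*=1$, which is exactly marginal. For $n\ge3$ there are at least two FBPS for each connected component of the cubic graph, and they can be chosen independently.

These results support the picture of \cite{PR}. Its formula for the total complexity vanishes when $z=0$, so Result II excludes the unbroken theory at large $k$. Result III shows how a state can be marginal and still have integer fields: in the frozen sector the soft mode is governed by $|u'|$, whereas the bound (\ref{I}) involves $(u')^2$.

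Two problems remain open. We have not proved that $\chi$ is bounded, uniformly in $N$ and $T$, in the population-dynamics solutions at $k=2$ and $k=3$, so for those solutions the concentration given by Result I is conditional. Result II needs no such condition, but it holds only above a large threshold in $k$ that we have not estimated. It also leaves a gap $O(\ln^2k/k)$ between the integer states that we construct and the total complexity.

\begin{thebibliography}{99}
\bibitem{MP} M. M\'ezard and G. Parisi, Eur. Phys. J. B {\bf 20}, 217 (2001); J. Stat. Phys. {\bf 111}, 1 (2003).
\bibitem{BM} A. J. Bray and M. A. Moore, J. Phys. C {\bf 13}, L469 (1980); F. Tanaka and S. F. Edwards, J. Phys. F {\bf 10}, 2769 (1980).
\bibitem{ABM} T. Aspelmeier, A. J. Bray and M. A. Moore, Phys. Rev. Lett. {\bf 92}, 087203 (2004).
\bibitem{TAP} J. Boursier, arXiv:2604.20660; T. De Chirico and L. Leuzzi, arXiv:2609.04006.
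\bibitem{R} T. Rizzo, cond-mat/0404729.
\bibitem{PR} G. Parisi and T. Rizzo, cond-mat/0411732.
\bibitem{Dean} D. S. Dean, Eur. Phys. J. B {\bf 15}, 493 (2000).
\bibitem{Beh} F. Behrens, G. Arpino, Y. Kivva and L. Zdeborov\'a, arXiv:2202.10379.
\bibitem{MW} B. McKenna and Q. Wu, arXiv:2611.08374.
\bibitem{GL} D. Gamarnik and Q. Li, Random Struct. Algorithms {\bf 52}, 219 (2018).
\bibitem{DGZ} Y. Dandi, D. Gamarnik and L. Zdeborov\'a, arXiv:2305.03591.
\bibitem{MSS} D. Minzer, A. Sah and M. Sawhney, ``On perfectly friendly bisections of random graphs'', Ann. Probab. {\bf 52} (2024).
\bibitem{BiMo} G. Biroli and R. Monasson, cond-mat/9912061.
\bibitem{W} Y. Watanabe, arXiv:2611.11713.
\bibitem{CKR} T. Castellani, F. Krzakala and F. Ricci-Tersenghi, cond-mat/0403053.
\bibitem{Wor} N. C. Wormald, ``Models of random regular graphs'', in {\it Surveys in Combinatorics 1999} (Cambridge University Press).
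\bibitem{Usp} J. V. Uspensky, {\it Introduction to Mathematical Probability} (McGraw-Hill, 1937), Ch. VII.
\bibitem{FL} A. M. Frieze, Discrete Math. {\bf 81}, 171 (1990); T. {\L}uczak, Combinatorica {\bf 11}, 295 (1991).
\bibitem{Fri} J. Friedman, Mem. Amer. Math. Soc. {\bf 195}, no. 910 (2008).
\bibitem{EY} K. Etessami and M. Yannakakis, J. ACM {\bf 56}, 1 (2009).
\end{thebibliography}
\end{document}
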